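\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\p{\partial}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A sound speed and its initial data from one measurement]{Reconstruction of a sound speed and its initial data from one passive measurement in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of finding both the speed $c$ and the initial pressure $f$ in the acoustic wave equation on $\R^n$ from the trace of one solution on the boundary of a bounded domain. On the whole line we prove uniqueness for all bounded measurable speeds and all nonzero $f$, from a measurement of finite duration. This extends a theorem of Feizmohammadi on $C^2$ speeds on the half-line observed for infinite time. For $n\geq2$ we prove that for \emph{every} speed $c$ (bounded measurable if $n\geq3$, of class $C^2$ if $n=2$) there is a residual set of $f$ for which the measurement distinguishes $(c,f)$ from all other pairs. No geometric, monotonicity or structural condition is placed on either speed. For smooth radial $c$ we also give explicit classes of $f$ with this property, the competing speed being any smooth one. Uniqueness for all nonzero $f$ in dimensions $n\geq2$ remains open.
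\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
In photo-acoustic and thermo-acoustic tomography, a short electromagnetic pulse creates a pressure distribution $f$ inside a body, and the resulting sound is recorded on its surface. With $\R_+=(0,\infty)$, the model is
\begin{equation}\label{pat}
\begin{cases}
\p_t^2u-c^2(x)\,\Delta u=0 &\text{on }\R_+\times\R^n,\\
u(0,x)=f(x),\quad \p_tu(0,x)=0 &\text{on }\R^n.
\end{cases}
\end{equation}
Fix a bounded Lipschitz domain $\Omega\subset\R^n$. By a \emph{speed} we mean a function $c\in L^\infty(\R^n)$ with a positive lower bound that equals $1$ outside $\Omega$. By an \emph{initial datum} we mean a real function $f\in H^1(\R^n)$ that vanishes outside $\Omega$. The observer controls neither of them and sees only
$$\mathcal M(c,f)=u|_{\R_+\times\p\Omega}.$$
The expected answer to the inverse problem is that $\mathcal M(c,f)$ determines both $c$ and $f$ whenever $f\neq0$.

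If one of the two unknowns is given, much is known, see \cite{SU09,SU13a}. The joint problem is harder, and its linearization is unstable \cite{SU13b}. Finch and Hickmann \cite{FH13} related it to the interior transmission problem. They proved uniqueness for ordered speeds and, in odd dimensions, within the class of radial non-trapping speeds. Later results in dimension $n\geq2$ assume harmonicity or independence of one variable \cite{LU15,KM20}, monotonicity \cite{KU25}, a piecewise or separated form \cite{KL26,CJLLT}, or a prescribed relation between $f$ and $c$ \cite{Mor26}. Each of these restricts the form of the competing pair, or its relation to the true one. In the different setting of a potential on a known closed manifold, where the spectrum is discrete, generic results are proved in \cite{FKr25}.

Feizmohammadi \cite[Theorem 1.1]{Fei25} solved a one-dimensional model of the problem. For the half-line with a Dirichlet condition, he showed that $u(t,1)$, $t\in\R_+$, determines a $C^2$ speed and a nonzero $H^2$ initial datum, provided $f$ and the variation of $c$ are supported in $(0,1)$. Finite-time results for a potential on a bounded interval, under support conditions, are in \cite{FKi25}. We extend Feizmohammadi's theorem to the problem \eqref{pat} itself, completely for $n=1$ and generically for all $n\geq2$.

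\subsection{Inverse problem for waves on the line}

\begin{theorem}\label{thm_1}
Let $n=1$ and let $\Omega$ be a bounded interval. For $j=1,2$, let $u_j$ solve \eqref{pat} with a speed $c_j$ and an initial datum $f_j$, where $f_1\neq0$. Put $L_j=\int_\Omega c_j^{-1}\,dx$ and let $T>2(L_1+L_2)$. Then
$$u_1=u_2\ \text{ on }(0,T)\times\p\Omega\quad\implies\quad(c_1,f_1)=(c_2,f_2).$$
\end{theorem}

After a rescaling of time, \cite[Theorem 1.1]{Fei25} is the special case in which $\Omega=(-1,1)$, the speeds are even and $C^2$, the initial data are odd, and $T=\infty$. Thus the symmetry, the regularity and the infinite observation time can all be dropped.

\subsection{Inverse problem for waves in higher dimensions}
Let $\mathcal C$ denote the class of all speeds if $n\geq3$, and the class of speeds in $C^2(\R^2)$ if $n=2$. Recall that a subset of a complete metric space is \emph{residual} if it contains a dense $G_\delta$ set.

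\begin{theorem}\label{thm_2}
Let $n\geq2$, let $c_1\in\mathcal C$, and let $\omega\subset\Omega$ be open and nonempty. Let $X$ be one of the following:
\begin{itemize}
\item[(a)] the closure of $C_c^\infty(\omega;\R)$ in $H^1(\R^n)$ or in $H^2(\R^n)$;
\item[(b)] if $c_1$ is smooth, the closure in $C^\infty(\R^n)$ of $C_c^\infty(\omega;\R)$, or of the set of its nonnegative elements.
\end{itemize}
Then there is a residual set $\mathcal G\subset X$ such that, for every $f_1\in\mathcal G$, every $c_2\in\mathcal C$ and every initial datum $f_2$,
$$\mathcal M(c_1,f_1)=\mathcal M(c_2,f_2)\quad\implies\quad(c_1,f_1)=(c_2,f_2).$$
\end{theorem}

The speeds may be trapping, their difference may change sign arbitrarily, and $\omega$ may be arbitrarily small. No genericity is required of $(c_2,f_2)$. To our knowledge, this is the first uniqueness theorem for the joint problem in dimension $n\geq2$ that applies to arbitrary speeds.

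The proof rests on the following observation. A small change of $f_1$ turns its components at two nearby high frequencies into multiples of any two prescribed solutions, up to an arbitrarily small relative error. We prescribe the real and imaginary parts of a complex geometrical optics solution, and this controls one linear functional of $c_1^{-2}-c_2^{-2}$. Encoding infinitely many experiments in a single input is a known idea, see e.g. \cite{CY02,HLO14}. Here the input is unknown and may differ between the two media.

For radial speeds the genericity can be replaced by explicit conditions.

\begin{theorem}\label{thm_3}
Let $n\geq2$ and let $c_1,c_2$ be smooth speeds, with $c_1$ radial. Let $f_1,f_2$ be initial data. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $f_1$ is radial and nonzero;
\item[(ii)] $n$ is even, $\int(c_1^{-2}-1)\,dx\neq0$, and the average of $f_1$ over rotations is not the zero function.
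\end{itemize}
Then $\mathcal M(c_1,f_1)=\mathcal M(c_2,f_2)$ implies $(c_1,f_1)=(c_2,f_2)$.
\end{theorem}

The condition on $f_1$ in (ii) holds for every nonzero $f_1\geq0$. If $n=3$ and both pairs are radial, then $|x|u$ solves the half-line problem of \cite{Fei25}. In contrast with that paper and with \cite{FH13}, no symmetry is assumed here for $(c_2,f_2)$.

\begin{remark}
In Theorems~\ref{thm_2} and~\ref{thm_3} one may instead observe $u$ on $\R_+\times O$, where $O$ is any nonempty open subset of the unbounded component of $\R^n\setminus\overline\Omega$. Indeed, the Laplace transform of $u$ in $t$ is real-analytic in that component. So these data determine $u$ on a large sphere, and we may take $\Omega$ to be a ball.
\end{remark}

\begin{remark}
We do not prove uniqueness for all nonzero $f_1$ when $n\geq2$, and we know of no counterexample. The set $\mathcal G$ depends on $c_1$, and it is shown to be large only in the sense of Baire. No stability estimate is claimed.
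\end{remark}

\section{Proof of Theorem~\ref{thm_1}}

The notation below and the first two lemmas apply in every dimension. For a speed $c$ put $\rho=c^{-2}$. The operator $A=-c^2\Delta$ with domain $H^2(\R^n)$ is self-adjoint, nonnegative and injective in $L^2(\rho\,dx)$. The solution $u(t)=\cos(t\sqrt A)f$ is bounded in $H^1(\R^n)$ and propagates with speed at most $\|c\|_{L^\infty}$. For $\Im k>0$ let $R(k)=(-\Delta-k^2\rho)^{-1}$, so that
\begin{equation}\label{laplace}
\int_0^\infty e^{-\tau t}u(t)\,dt=\tau R(i\tau)(\rho f),\qquad\tau>0.
\end{equation}

We use two classical facts, see e.g. \cite[Chapter 8]{CK}. The first is unique continuation from open sets for $\Delta+k^2\rho$. The second is the limiting absorption principle, which follows from the first, Rellich's lemma and the Lippmann--Schwinger equation. It says that $R(k)$ extends continuously to $k>0$ as an operator from compactly supported $L^2$ functions to $H^2_{\rm loc}$, and that $R(k)g$ is then the unique outgoing solution of $(-\Delta-k^2\rho)U=g$. By continuity, $\int h\,R(k)g=\int g\,R(k)h$ also for $k>0$.

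For real, compactly supported $f\in L^2$ and $k>0$, define
$$P(k)f=\Im R(k)(\rho f).$$
This is a real solution of $(\Delta+k^2\rho)v=0$ on $\R^n$. A subscript $j$ indicates that an object is associated with $c_j$.

\begin{lemma}\label{lem_stone}
If $P(k)f=0$ for all $k>0$, then $f=0$. Moreover,
$$P(k)\cos(t\sqrt A)f=\cos(tk)\,P(k)f,\qquad P(k)Af=k^2P(k)f,$$
the second identity holding for $f\in H^2$.
\end{lemma}

\begin{proof}
For $\varphi\in C_c(\R_+)$ and compactly supported real $h\in L^2$, Stone's formula gives
$$\int h\,\varphi(A)f\,\rho\,dx=\frac2\pi\int_0^\infty\varphi(k^2)\Big(\int h\,P(k)f\,\rho\,dx\Big)k\,dk.$$
The first claim follows because $A$ is injective. For the others, replace $\varphi(\lambda)$ by $\varphi(\lambda)\cos(t\sqrt\lambda)$ or $\lambda\varphi(\lambda)$, and use continuity in $k$.
\end{proof}

The next lemma is a form of the reduction in \cite{FH13} that needs no decay in time.

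\begin{lemma}\label{lem_red}
Suppose that $\mathcal M(c_1,f_1)=\mathcal M(c_2,f_2)$. Then, in $\R^n\setminus\overline\Omega$,
\begin{equation}\label{ext}
R_1(k)(\rho_1f_1)=R_2(k)(\rho_2f_2)\quad(\Im k>0),\qquad P_1(k)f_1=P_2(k)f_2\quad(k>0).
\end{equation}
If $k>0$ and $W$ solves $(\Delta+k^2\rho_2)W=0$ in a ball containing $\overline\Omega$, then
\begin{equation}\label{orth}
\int(\rho_1-\rho_2)\,(P_1(k)f_1)\,W\,dx=0.
\end{equation}
Finally, if $c_1=c_2$ then $f_1=f_2$.
\end{lemma}

\begin{proof}
By \eqref{laplace}, the function $R_1(i\tau)(\rho_1f_1)-R_2(i\tau)(\rho_2f_2)\in H^2(\R^n)$ has zero trace on $\p\Omega$. It is annihilated by $-\Delta+\tau^2$ outside $\overline\Omega$, so it vanishes there. Analytic continuation in $k$ and a passage to the real axis give \eqref{ext}.

Put $v_j=P_j(k)f_j$. Then $v_1-v_2\in H^2$ is supported in $\overline\Omega$ and
$$(\Delta+k^2\rho_2)(v_1-v_2)=k^2(\rho_2-\rho_1)v_1.$$
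Integration against $W$ yields \eqref{orth}. If $c_1=c_2$, unique continuation gives $v_1=v_2$ for all $k>0$, and Lemma~\ref{lem_stone} applies to $f_1-f_2$.
\end{proof}

In the rest of this section $n=1$. After translating $x$ and rescaling $x$ and $t$ by the same factor, we may assume that $\Omega=(0,1)$.

\begin{lemma}\label{lem_time}
Under the hypotheses of Theorem~\ref{thm_1}, $\mathcal M(c_1,f_1)=\mathcal M(c_2,f_2)$.
\end{lemma}

\begin{proof}
We drop the index $j$ for the moment. Consider the solutions of $v''+k^2\rho v=0$ with Cauchy data $(1,0)$ and $(0,1)$ at $x=0$. These solutions and their $x$-derivatives are power series in $-k^2$ whose coefficients are nonnegative and nondecreasing in $x\geq0$. At $x=1$ they have exponential type $L=\int_0^1\sqrt\rho$ in $k$, by the Krein--de Branges formula \cite[Theorem 39]{dB68}. Hence they are $O(e^{(L+\varepsilon)|k|})$ for each $\varepsilon>0$, uniformly for $x\in[0,1]$. The same holds with the roles of the endpoints exchanged.

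Let $e^-$ be the solution equal to $e^{-ikx}$ for $x\leq0$, and let $e^+$ be the solution equal to $e^{ik(x-1)}$ for $x\geq1$. Their Wronskian $D(k)=e^-(e^+)'-(e^-)'e^+$ does not vanish for $\Im k>0$, and
$$D(k)\,[R(k)(\rho f)](0)=-\int_0^1e^+\rho f\,dx,\qquad D(k)\,[R(k)(\rho f)](1)=-\int_0^1e^-\rho f\,dx.$$
Both integrals and $D$ are entire functions of type at most $L$. Thus, for $p\in\{0,1\}$,
$$F(k)=D_1(k)D_2(k)\,[R_1(k)(\rho_1f_1)-R_2(k)(\rho_2f_2)](p)$$
extends to an entire function of type at most $L_1+L_2$.

By \eqref{laplace}, the last factor is $O(e^{-\tau T})$ at $k=i\tau$ as $\tau\to+\infty$. The indicator $h_F$ of $F$ therefore satisfies
$$h_F(\pi/2)+h_F(-\pi/2)\leq2(L_1+L_2)-T<0.$$
This sum is nonnegative for every nonzero entire function of exponential type \cite[Chapter I]{Lev64}. Hence $F=0$, and the claim follows from \eqref{laplace}.
\end{proof}

Given an interval $[\alpha,\beta]$, let $C$ and $S$ be the solutions of $v''+k^2\rho v=0$ with Cauchy data $(1,0)$ and $(0,1)$ at $\alpha$. Define
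$$s(k)=S(k,\beta),\qquad m^-(k)=\frac{C(k,\beta)}{s(k)},\qquad m^+(k)=\frac{S'(k,\beta)}{s(k)}.$$
When $s(k)\neq0$, the map $(v(\alpha),v(\beta))\mapsto(-v'(\alpha),v'(\beta))$ on solutions has the matrix
$$\Lambda(k)=\begin{pmatrix}m^-&-1/s\\-1/s&m^+\end{pmatrix}.$$
If $v(\alpha)=1$ and $v(\beta)=0$, integration by parts gives
\begin{equation}\label{herglotz}
m^-(k)=\int_\alpha^\beta\big(|v'|^2-k^2\rho|v|^2\big)\,dx.
\end{equation}
In particular $m^-(i\tau)\geq(\beta-\alpha)^{-1}$. We need the following case of the local Borg--Marchenko theorem of Langer and Woracek.

\begin{theorem}[\cite{LW11}]\label{thm_LW}
Let $\rho_1,\rho_2$ be measurable on $[\alpha,\beta]$, with positive upper and lower bounds. If $m_1^-(i\tau)-m_2^-(i\tau)=O(e^{-\varepsilon\tau})$ as $\tau\to+\infty$ for some $\varepsilon>0$, then $\rho_1=\rho_2$ a.e.\ on $(\alpha,\alpha+\delta)$ for some $\delta>0$.
\end{theorem}

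The theorem in \cite{LW11} says that two canonical systems with exponentially close Weyl coefficients agree, up to reparametrization, on an initial interval. To obtain the form above, note that $(v,-v'/k)$ solves the canonical system with Hamiltonian $\operatorname{diag}(\rho,1)$. Continue this Hamiltonian by $\operatorname{diag}(1,0)$ beyond $\beta$. The Weyl coefficient is then $\pm(k/m^-)^{\pm1}$, depending on conventions, and the second diagonal entry forces the reparametrization to be the identity. By reflection, the analogous statement holds for $m^+$ at the endpoint $\beta$.

\begin{proof}[Proof of Theorem~\ref{thm_1}]
By Lemmas~\ref{lem_time} and~\ref{lem_red}, it suffices to prove that $\rho_1=\rho_2$. Suppose not, and let $[\alpha,\beta]$ be the convex hull of the essential support of $\rho_1-\rho_2$.

By \eqref{ext} and uniqueness for ODEs, $P_1(k)f_1$ and $P_2(k)f_2$ have the same Cauchy data at $\alpha$ and at $\beta$. By Lemma~\ref{lem_stone} and continuity, $P_1(k)f_1\neq0$ for all $k$ in some interval. For such $k$ with $s_1(k)s_2(k)\neq0$, the boundary values of $P_1(k)f_1$ form a nonzero vector in the kernel of $\Lambda_1(k)-\Lambda_2(k)$. The determinant of this matrix is meromorphic in $k$, so it vanishes identically:
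\begin{equation}\label{product}
(m_1^--m_2^-)(m_1^+-m_2^+)=\Big(\frac1{s_1}-\frac1{s_2}\Big)^2.
\end{equation}
If $\rho_j\geq\mu^2$ with $\mu>0$, then $s_j(i\tau)\geq\sinh(\mu\tau(\beta-\alpha))/(\mu\tau)$. So the right side of \eqref{product} decays exponentially along $k=i\tau$.

By \eqref{herglotz} and its reflection, $m_j^\pm(k)/k$ has negative imaginary part for $\Im k>0$. Hence both factors on the left of \eqref{product} are of bounded type in the upper half-plane. For a nonzero function $F$ of bounded type, the mean type equals $\limsup_{\tau\to\infty}\tau^{-1}\log|F(i\tau)|$, and it is additive under products \cite[Theorems 9 and 10]{dB68}. Therefore one of the two factors is either zero or of negative mean type. In both cases it is $O(e^{-\varepsilon\tau})$ at $k=i\tau$ for some $\varepsilon>0$. By Theorem~\ref{thm_LW}, $\rho_1=\rho_2$ a.e.\ near $\alpha$ or near $\beta$. This contradicts the choice of $[\alpha,\beta]$.
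\end{proof}

\section{Proof of Theorem~\ref{thm_2}}

In this section $n\geq2$. Fix concentric open balls $B,B'$ with $\overline\Omega\subset B$ and $\overline B\subset B'$, and write $\|\cdot\|$ for the norm of $L^2(B)$. We start with a Runge property at two frequencies.

\begin{lemma}\label{lem_runge}
Let $c$ be a speed, let $\omega_0\subset\Omega$ be open and nonempty, and let $0<k<k'$. Let $v,v'$ be real solutions of $(\Delta+k^2\rho)v=0$ and $(\Delta+k'^2\rho)v'=0$ in $B'$. For every $\eta>0$ there is $h\in C_c^\infty(\omega_0;\R)$ with
$$\|P(k)h-v\|<\eta,\qquad\|P(k')h-v'\|<\eta.$$
\end{lemma}

\begin{proof}
Let $g,g'\in L^2(B)$ be real, extended by zero, and suppose that
$$\int\big(g\,P(k)h+g'\,P(k')h\big)\,dx=0\qquad\forall\,h\in C_c^\infty(\omega_0;\R).$$
By the Hahn--Banach theorem, it is enough to show that $\int gv=\int g'v'=0$.

Put $w=\Im R(k)g$ and $w'=\Im R(k')g'$. These solve the homogeneous equations on $\R^n$ at the frequencies $k$ and $k'$. By the symmetry of $R$, we have $w+w'=0$ in $\omega_0$. Applying $\Delta+k'^2\rho$ gives $(k'^2-k^2)\rho w=0$ there. So $w=w'=0$ in $\omega_0$, and then in $\R^n$ by unique continuation.

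Thus $U=R(k)g$ is real and outgoing. The imaginary part of the radiation condition reads $U=o(|x|^{-(n-1)/2})$, so $U=0$ outside $\overline B$ by Rellich's lemma. Hence $\int gv=-\int v\,(\Delta+k^2\rho)U=0$. The same argument applies to $g'$.
\end{proof}

For $m\in\N$, let $\mathcal D_m$ be the set of $\rho=c^{-2}$ with $c\in\mathcal C$ such that $\|\rho\|_{L^\infty}\leq m$ if $n\geq3$, and $\|\rho\|_{C^2}\leq m$ if $n=2$. For $y\in\R^n$, define
$$\ell_y(q)=\int q(x)e^{iy\cdot x}\,dx\quad(n\geq3),\qquad\ell_y(q)=q(y)\quad(n=2).$$
The solutions in the next lemma are due to Sylvester and Uhlmann \cite{SyU87} for $n\geq3$ and to Bukhgeim \cite{Buk08} for $n=2$. The planar estimates follow the approach of \cite{AFR16}. We include the argument because we need uniformity in $\rho$ and in the frequency.

\begin{lemma}\label{lem_cgo}
Let $y\in\R^n$, $m\in\N$ and $k>0$. There is $M\geq1$ with the following property. To each $\rho\in\mathcal D_m$ and $\kappa\in[k,k+1]$ one can assign two solutions $V(\kappa,\rho)$ and $W(\kappa,\rho)$ of $(\Delta+\kappa^2\rho)v=0$ in $B'$. As elements of $L^2(B)$, they have norm at most $M$ and are $M$-Lipschitz in $\kappa$. For all $\rho_1,\rho_2\in\mathcal D_m$ and $q=\rho_1-\rho_2$,
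\begin{equation}\label{cgo}
\Big|\int q\,V(k,\rho_1)\,W(k,\rho_2)\,dx-\ell_y(q)\Big|\leq\frac1m.
\end{equation}
\end{lemma}

\begin{proof}
The implied constants below depend only on $y$, $m$, $k$ and $B'$.

Let $n\geq3$. Choose orthonormal vectors $e,e'$ orthogonal to $y$, and for large $\tau$ set
$$\zeta_\pm=\tfrac i2y\pm\Big(i\tau e+\sqrt{\tau^2+|y|^2/4}\;e'\Big).$$
Then $\zeta_\pm\cdot\zeta_\pm=0$ and $\zeta_++\zeta_-=iy$. By \cite{SyU87}, the operator $\Delta+2\zeta_\pm\cdot\nabla$ has a right inverse $G_\pm$ on $L^2(B')$ of norm $O(\tau^{-1})$. Put
$$V=e^{\zeta_+\cdot x}(I+\kappa^2G_+\rho)^{-1}1,\qquad W=e^{\zeta_-\cdot x}(I+\kappa^2G_-\rho)^{-1}1.$$
These are solutions, and both amplitudes are $1+O(\tau^{-1})$ in $L^2(B')$. So \eqref{cgo} holds for large $\tau$. Once $\tau$ is fixed, the Neumann series gives the constant $M$.

Let $n=2$, and identify $\R^2$ with $\C$, so that $\Delta=4\p\bar\p$. Put $\Phi(x)=(x-y)^2$ and $E=e^{i\tau(\Phi+\bar\Phi)}$, so that $|E|=1$. The Fourier transform of a Gaussian gives, when $H$ and $\hat H$ are integrable,
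\begin{equation}\label{gauss}
\frac{2\tau}\pi\int EH\,dx=\frac1{(2\pi)^2}\int e^{iy\cdot\xi}\,e^{-i(\xi_1^2-\xi_2^2)/(8\tau)}\,\hat H(\xi)\,d\xi.
\end{equation}
Since $|\xi|^{1/2}\hat q\in L^1$ with norm $O(\|q\|_{H^2})$, we obtain
\begin{equation}\label{stat}
\frac{2\tau}\pi\int Eq\,dx=q(y)+O(\tau^{-1/4}).
\end{equation}
Taking $H=H_1H_2$ in \eqref{gauss} shows that multiplication by $E$ has norm $O(\tau^{-1})$ from $H^{5/4}(\R^2)$ to $H^{-5/4}(\R^2)$. It has norm $1$ on $L^2$. Interpolation gives
\begin{equation}\label{mult}
\|E\|_{H^{1/2}\to H^{-1/2}}+\|\bar E\|_{H^{1/2}\to H^{-1/2}}=O(\tau^{-2/5}).
\end{equation}

Take $\chi\in C_c^\infty(\R^2)$ equal to $1$ on $B'$. The truncated Cauchy transforms $\mathcal T=\chi\bar\p^{-1}\chi$ and $\mathcal T'=\chi\p^{-1}\chi$ are bounded from $H^{-1/2}$ to $H^{1/2}$. By \eqref{mult}, the operator $K=\frac14\mathcal T\bar E\,\mathcal T'E\rho$ has norm $O(\tau^{-4/5})$ on $H^{1/2}$. For large $\tau$ let
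$$a=(I+\kappa^2K)^{-1}\chi=\chi+r,\qquad\|r\|_{H^{1/2}}=O(\tau^{-4/5}).$$
In $B'$ we have $4\p(E\bar\p a)=-\kappa^2\rho Ea$, which says that $V=e^{i\tau\Phi}a$ is a solution. Exchanging $\mathcal T$ and $\mathcal T'$ gives a solution $W=\frac{2\tau}\pi e^{i\tau\bar\Phi}(\chi+r')$, with the same bound on $r'$. Now
$$\int q\,V(k,\rho_1)W(k,\rho_2)\,dx=\frac{2\tau}\pi\int Eq\,(1+r+r'+rr')\,dx.$$
By \eqref{mult}, $\int Eq(r+r')=O(\tau^{-6/5})$, and by Cauchy--Schwarz, $\int Eq\,rr'=O(\tau^{-8/5})$. Together with \eqref{stat}, this gives \eqref{cgo} for large $\tau$. The constant $M$ is obtained as before.
\end{proof}

From now on $c_1$ and $X$ are as in Theorem~\ref{thm_2}, and $m$ is so large that $\rho_1\in\mathcal D_m$. Let $\mathcal A_{y,m}$ be the set of all $f_1\in X$ with the following property: whenever $\rho_2\in\mathcal D_m$ and $\mathcal M(c_1,f_1)=\mathcal M(c_2,f_2)$ for some initial datum $f_2$, we have
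$$|\ell_y(\rho_1-\rho_2)|\leq2/m.$$

\begin{lemma}\label{lem_open}
For every $k>0$ there are $k'\in(k,k+1]$, $\eta>0$, and real solutions $v,v'$ of $(\Delta+k^2\rho_1)v=0$ and $(\Delta+k'^2\rho_1)v'=0$ in $B'$, such that the following holds. If $f_1\in X$ and
\begin{equation}\label{close}
\|\delta^{-1}P_1(k)f_1-v\|<\eta,\qquad\|\delta^{-1}P_1(k')f_1-v'\|<\eta
\end{equation}
for some $\delta>0$, then $f_1$ is an interior point of $\mathcal A_{y,m}$ in $X$.
\end{lemma}

\begin{proof}
With $M$ from Lemma~\ref{lem_cgo}, set
$$\eta=(2mM)^{-2},\quad k'=k+\eta,\quad v=\Re V(k,\rho_1),\quad v'=\Im V(k',\rho_1).$$
Condition \eqref{close} is open in $X$, so it suffices to show that it implies $f_1\in\mathcal A_{y,m}$.

Let $(c_2,f_2)$ produce the same measurement, with $\rho_2\in\mathcal D_m$. Put $q=\rho_1-\rho_2$, so that $|q|\leq m$. By \eqref{orth} and \eqref{close},
$$\Big|\int q\,v\,W(k,\rho_2)\Big|\leq mM\eta,\qquad\Big|\int q\,v'\,W(k',\rho_2)\Big|\leq mM\eta.$$
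Replacing $k'$ by $k$ in both $v'$ and $W$ changes the second integral by at most $2mM^2\eta$. Hence
$$\Big|\int q\,V(k,\rho_1)W(k,\rho_2)\Big|\leq4mM^2\eta=\frac1m,$$
and \eqref{cgo} gives $|\ell_y(q)|\leq2/m$.
\end{proof}

The last ingredient is that two high frequencies can be removed from an initial datum exactly, by a small perturbation.

\begin{lemma}\label{lem_kill}
There is a dense subset $X_0\subset X$ with the following property. Let $f_0\in X_0$, let $k$ be large and let $k'\in(k,k+1]$. Then there is $f_*\in X$ such that
$$P_1(k)f_*=P_1(k')f_*=0,$$
and $f_*\to f_0$ in $X$ as $k\to\infty$, uniformly in $k'$. Moreover, there is a nonempty open set $\omega_0\subset\omega$ such that, for each $h\in C_c^\infty(\omega_0;\R)$, we have $f_*+\delta h\in X$ for all small $\delta>0$.
\end{lemma}

\begin{proof}
In case (a), take $X_0=C_c^\infty(\omega;\R)$, $\omega_0=\omega$ and
$$f_*=\cos\Big(\frac{\pi}{2k}\sqrt{A_1}\Big)\cos\Big(\frac{\pi}{2k'}\sqrt{A_1}\Big)f_0.$$
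Then $f_*\to f_0$ in the domain $H^2$ of $A_1$. By finite speed of propagation, $f_*$ has compact support in $\omega$ for large $k$, so $f_*\in X$. Lemma~\ref{lem_stone} gives $P_1(k)f_*=P_1(k')f_*=0$.

In case (b), take
$$f_*=(I-k^{-2}A_1)(I-k'^{-2}A_1)f_0.$$
For $f_0\in C_c^\infty(\omega;\R)$, this function lies in $C_c^\infty(\omega;\R)$ and tends to $f_0$ in $C^\infty$. Lemma~\ref{lem_stone} applies again. If $X$ is the linear space, we are done with the same $X_0$ and $\omega_0$.

If $X$ is the nonnegative cone, let $X_0$ consist of the nonzero finite combinations, with positive coefficients, of the functions
$$b=e^{-1/\sigma}\,\mathbf 1_{\{\sigma>0\}},\qquad\sigma(x)=\varepsilon^2-|x-x_0|^2,\qquad\overline{B(x_0,\varepsilon)}\subset\omega.$$
This set is dense, as one sees by mollifying and taking Riemann sums. For $l=1,2$ we have, on $\{\sigma>0\}$,
$$(-A_1)^lb=\sigma^{-4l}\big((c_1^2|\nabla\sigma|^2)^l+O(\sigma)\big)\,b.$$
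This is positive near the boundary of the ball, so $(-A_1)^lb\geq-Cb$ everywhere. Hence $f_*\geq f_0/2$ for large $k$, and we may take $\omega_0=\{f_0>0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_2}]
We claim that the interior of $\mathcal A_{y,m}$ is dense in $X$. Let $f_0\in X_0$ and let $k$ be large. Take $k',\eta,v,v'$ from Lemma~\ref{lem_open}, then $f_*$ and $\omega_0$ from Lemma~\ref{lem_kill}, and then $h$ from Lemma~\ref{lem_runge} with $c=c_1$. For small $\delta>0$, the function $f_1=f_*+\delta h$ lies in $X$, and
$$\delta^{-1}P_1(k)f_1=P_1(k)h,\qquad\delta^{-1}P_1(k')f_1=P_1(k')h.$$
So \eqref{close} holds, and $f_1$ is an interior point of $\mathcal A_{y,m}$. Choosing first $k$ large and then $\delta$ small makes $f_1$ as close to $f_0$ as we wish. This proves the claim.

Let $\mathcal G$ be the intersection of these interiors over all $y\in\mathbb Q^n$ and all $m$ with $\rho_1\in\mathcal D_m$. It is a dense $G_\delta$ set by Baire's theorem. Suppose that $f_1\in\mathcal G$, $c_2\in\mathcal C$ and $\mathcal M(c_1,f_1)=\mathcal M(c_2,f_2)$. Since $\rho_2\in\mathcal D_m$ for all large $m$, we get $\ell_y(\rho_1-\rho_2)=0$ for all $y\in\mathbb Q^n$, and for all $y\in\R^n$ by continuity. Thus $c_1=c_2$, and $f_1=f_2$ by Lemma~\ref{lem_red}.
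\end{proof}

\section{Proof of Theorem~\ref{thm_3}}

Assume the hypotheses of Theorem~\ref{thm_3}, and that $\mathcal M(c_1,f_1)=\mathcal M(c_2,f_2)$. Let $B=B(0,r_0)$ contain $\overline\Omega$. We identify radial functions with functions of $|x|$. Let $\psi(z,\cdot)$ be the radial solution of $(\Delta+z\rho_1)\psi=0$ on $\R^n$ with $\psi(z,0)=1$. It is entire in $z$.

\begin{lemma}\label{lem_radial}
For all $z$ in some nonempty open interval of $\R_+$, the function $\psi(z,\cdot)$ agrees outside $\overline\Omega$ with a solution of $(\Delta+z\rho_2)w=0$ on $\R^n$.
\end{lemma}

\begin{proof}
In case (i), $P_1(k)f_1$ is radial, so it is a multiple of $\psi(k^2,\cdot)$. It is nonzero for $k$ in some interval, and \eqref{ext} gives the claim.

In case (ii) we isolate the radial part of the wave by means of the logarithm in the free resolvent. Put $\nu=n/2-1$ and $z=k^2$. Let $\mathsf j(z,x)$ be the mean of $e^{ik\theta\cdot x}$ over $\theta\in S^{n-1}$, and let $J(z)$ be convolution with $\mathsf j(z,\cdot)$. The kernel of $(-\Delta-k^2)^{-1}$ is $\frac i4(k/2\pi|x|)^\nu H^{(1)}_\nu(k|x|)$. Since $\nu$ is an integer, the series for the Hankel function gives
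$$(-\Delta-k^2)^{-1}=G(z)-\gamma z^\nu(\log k)\,J(z).$$
Here $\gamma>0$, and $G(z)$ is convolution with a locally integrable radial kernel that is entire in $z$. Note that $(-\Delta-z)G(z)=I$ and $(\Delta+z)J(z)=0$.

For $j=1,2$ put $q_j=\rho_j-1$. With a new complex variable $s$, define
$$U_j(z,s)=(G+sJ)\big(I-zq_j(G+sJ)\big)^{-1}(\rho_jf_j)\in L^2_{\rm loc}(\R^n),$$
where the inverse is taken in $L^2(B)$. For small $z$, this is meromorphic in $s\in\C$ by the analytic Fredholm theorem, and
\begin{equation}\label{Ueq}
(-\Delta-z\rho_j)U_j(z,s)=\rho_jf_j.
\end{equation}

We first show that, for small $z\neq0$,
\begin{equation}\label{alls}
U_1(z,s)=U_2(z,s)\quad\text{outside }\overline\Omega,\text{ as meromorphic functions of }s.
\end{equation}
Pair $z(U_1-U_2)$ with a test function supported outside $\overline\Omega$. By the Neumann series, the result is a convergent power series $\sum d_{ab}z^a\sigma^b$ in $z$ and $\sigma=zs$ near $(0,0)$. By \eqref{ext} and the Lippmann--Schwinger equation, it vanishes when
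$$z=-\tau^2,\qquad\sigma=-\gamma z^{\nu+1}(\log\tau+i\pi/2),\qquad\tau>0\text{ small}.$$
Suppose that the series is nonzero, and let $N$ be the least value of $a+(\nu+1)b$ with $d_{ab}\neq0$. Along this curve the sum equals $\tau^{2N}(p(\log\tau)+o(1))$ as $\tau\to0$, with a nonzero polynomial $p$. This is a contradiction. So the series is zero, and \eqref{alls} follows by continuation in $s$.

Next we locate a pole of $U_1$. Let $\Pi$ be averaging over rotations, which commutes with $G$, $J$ and $q_1$. Write $(g,h)=\int gh\,dx$. For radial $g$ we have $Jg=(\mathsf j,g)\,\mathsf j$. For small $z$, let $\varphi$ be the solution of $\varphi=\mathsf j+zGq_1\varphi$. It is a nonzero multiple of $\psi(z,\cdot)$, and it equals $1+O(z)$ in $L^2(B)$. The formula for a rank-one perturbation, together with the symmetry of $G$, gives
$$\Pi U_1(z,s)=\Pi U_1(z,0)+\frac{s\,(\varphi,\rho_1f_1)}{1-s\,b(z)}\,\varphi,\qquad b(z)=z\,(q_1\mathsf j,\varphi)=z\Big(\int q_1+O(z)\Big).$$
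Since $\int q_1\neq0$, the number $s_0=1/b(z)$ is well defined and is $O(|z|^{-1})$.

Functions in $\ker\Pi$ have integral zero, so $J(z)=O(z)$ on $\ker\Pi\subset L^2(B)$. Thus $zq_1(G+sJ)=O(z)$ on $\ker\Pi$ for $|s|\leq2|s_0|$, and $(I-\Pi)U_1$ is holomorphic near $s_0$.

The entire function $z\mapsto(\psi(z,\cdot),\rho_1f_1)$ is not identically zero. Indeed, $\Pi f_1\neq0$, and the radial Dirichlet eigenfunctions of $-c_1^2\Delta$ in $B$ are complete among radial functions. So for all sufficiently small $z>0$, the residue of $U_1$ at $s_0$ is a nonzero multiple of $\psi(z,\cdot)$. By \eqref{alls}, it agrees outside $\overline\Omega$ with the residue of $U_2$ at $s_0$. The latter solves $(\Delta+z\rho_2)w=0$, because the right side of \eqref{Ueq} does not depend on $s$.
\end{proof}

It remains to show that this single family of solutions determines $c_2$. The question resembles Savo's rigidity problem for constant heat flow, which he solved for analytic manifolds \cite{Sav18}. Our argument uses instead the main tool of Belishev's boundary control method \cite{Bel87}, namely Tataru's theorem. Let $d_j(x)$ be the distance from $x\in\overline B$ to $\p B$ in the metric $\rho_j\,dx^2$, and let $\p_\nu$ be the outward normal derivative on $\p B$.

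\begin{theorem}[\cite{Tat95}, see also \cite{KKL01}]\label{thm_tataru}
Let $w$ be a smooth solution of $\p_t^2w=c_j^2\Delta w$ on $(-T,T)\times\overline B$ with $w=\p_\nu w=0$ on $(-T,T)\times\p B$. Then $w(t,x)=0$ whenever $|t|+d_j(x)<T$.
\end{theorem}

Let $A_j^D$ be the Dirichlet realization of $-c_j^2\Delta$ in $\mathcal H_j=L^2(B,\rho_j\,dx)$. For $z$ outside its spectrum,
$$v_j(z)=1+z(A_j^D-z)^{-1}1$$
is the solution of $(\Delta+z\rho_j)v=0$ in $B$ with boundary value $1$.

\begin{lemma}\label{lem_iso}
The set $\{d_2\geq d_1(0)\}$ has measure zero. If $h$ is continuous on $[0,\infty)$ and $v_1(-1)=h\circ d_1$, then $v_2(-1)=h\circ d_2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_radial}, $\p_\nu v_1(z)=\p_\nu v_2(z)$ for the $z$ in an interval that lie outside both spectra. This function is constant on $\p B$. Both facts extend to all $z$ by meromorphy.

Let $e^{(j)}_\lambda$ be the orthogonal projection of $1$ onto $\ker(A_j^D-\lambda)$. Comparing residues, we see that $\p_\nu e^{(1)}_\lambda=\p_\nu e^{(2)}_\lambda$ is a constant $\gamma_\lambda$. For $\phi\in\ker(A_j^D-\lambda)$, Green's formula gives
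\begin{equation}\label{green}
\int_{\p B}\p_\nu\phi=-\lambda\langle\phi,1\rangle_{\mathcal H_j}.
\end{equation}
In particular, $\|e^{(j)}_\lambda\|_{\mathcal H_j}^2=-\gamma_\lambda|\p B|/\lambda$ for both $j$.

Each eigenspace of $A_1^D$ contains at most one radial eigenfunction up to scalars. Its normal derivative is a nonzero constant, so by \eqref{green} it is not orthogonal to $1$. Hence the nonzero $e^{(1)}_\lambda$ form an orthogonal basis of the radial subspace $\mathcal H\subset\mathcal H_1$. Therefore $e^{(1)}_\lambda\mapsto e^{(2)}_\lambda$ defines an isometry $\mathcal U:\mathcal H\to\mathcal H_2$, and
$$\mathcal U1=1,\qquad\mathcal Uv_1(z)=v_2(z).$$

For $g\in\mathcal H_j$, let $w(t)=(A_j^D)^{-1/2}\sin\big(t(A_j^D)^{1/2}\big)g$ and $N_jg=\p_\nu w$. We regard $N_jg$ as a distribution in $t\in\R$ with values in $L^2(\p B)$. It depends continuously on $g$. For $T>0$,
\begin{equation}\label{bc}
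g=0\text{ a.e.\ on }\{d_j<T\}\quad\iff\quad N_jg=0\text{ on }(-T,T).
\end{equation}
The forward implication is finite speed of propagation. For the converse, apply Theorem~\ref{thm_tataru} to mollifications of $w$ in $t$, and use $g=\p_tw(0)$. We also have
\begin{equation}\label{inter}
N_2\,\mathcal Ug=N_1g\quad(g\in\mathcal H),\qquad N_1\,\mathcal U^*g=\frac1{|\p B|}\int_{\p B}N_2g\quad(g\in\mathcal H_2).
\end{equation}
It suffices to check these on eigenfunctions. The first is clear. For the second, let $\phi\in\ker(A_2^D-\lambda)$. If $e^{(2)}_\lambda=0$, both sides vanish by \eqref{green}. Otherwise $\mathcal U^*\phi=\langle\phi,1\rangle_{\mathcal H_2}\,e^{(1)}_\lambda/\|e^{(1)}_\lambda\|_{\mathcal H_1}^2$, and by \eqref{green} its normal derivative is the mean of $\p_\nu\phi$.

Let $Q_j$ be multiplication by $\mathbf 1_{\{d_j\geq T\}}$. Since $d_1$ is radial, $Q_1$ preserves $\mathcal H$. By \eqref{bc} and \eqref{inter},
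$$\mathcal UQ_1=Q_2\,\mathcal UQ_1,\qquad\mathcal U^*Q_2=Q_1\,\mathcal U^*Q_2.$$
Taking the adjoint of the second identity gives $\mathcal UQ_1=Q_2\,\mathcal U$. Applied to the function $1$, this reads $\mathcal U\mathbf 1_{\{d_1\geq T\}}=\mathbf 1_{\{d_2\geq T\}}$. The choice $T=d_1(0)=\max d_1$ proves the first claim. Approximation by step functions gives $\mathcal U(h\circ d_1)=h\circ d_2$, which proves the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_3}]
By Lemma~\ref{lem_iso} and continuity, $d_2\leq d_1(0)$ in $B$. So we may define a continuous function $r:B\to[0,r_0]$ by
$$\int_{r(x)}^{r_0}\sqrt{\rho_1(s)}\,ds=d_2(x),$$
and the open set $\mathcal O=\{r>0\}$ is dense in $B$. Near $\p B$ both speeds equal $1$, so $r(x)=|x|$ there. The set $\mathcal O$ is connected, because $r$ increases along a shortest path to $\p B$.

Let $p$ be the radial profile of $v_1(-1)$. It satisfies $p''+(n-1)p'/r=\rho_1p$, and $p'>0$ for $r>0$. By Lemma~\ref{lem_iso}, $v_2(-1)=p\circ r$, so $r$ is smooth in $\mathcal O$. The eikonal equation $|\nabla d_2|^2=\rho_2$ becomes
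\begin{equation}\label{eikonal}
\rho_1(r)\,|\nabla r|^2=\rho_2\quad\text{in }\mathcal O.
\end{equation}
Inserting this into $\Delta(p\circ r)=\rho_2\,p\circ r$ gives $\Delta r=(n-1)|\nabla r|^2/r$. In other words, if $\Gamma'(r)=r^{1-n}$, then $\Gamma(r(x))$ is harmonic in $\mathcal O$.

The function $\Gamma(r(x))-\Gamma(|x|)$ is thus harmonic in the connected set $\mathcal O\setminus\{0\}$, and it vanishes near $\p B$. Hence $r(x)=|x|$ in this dense set, and \eqref{eikonal} gives $\rho_1=\rho_2$. Lemma~\ref{lem_red} then yields $f_1=f_2$.
\end{proof}

\end{document}
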